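# A lower bound for multiplicative orders in Kummer extensions of small characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of a fixed prime $p$, let $n\mid q-1$, and let $\theta$ be a root of an irreducible binomial $x^n-g\in\mathbb F_q[x]$. We show that every element $\theta+\beta$, $\beta\in\mathbb F_q^*$, has multiplicative order at least $n^{(1/24-o(1))n}$. Earlier bounds were exponential in $n$. As a consequence, one can construct in deterministic polynomial time arbitrarily large fields $\mathbb F_Q$ of characteristic $p$ together with an element of order at least $Q^{1/24-o(1)}$.

Key words: finite fields, elements of large order, Kummer extensions, lattices.

MSC: 11T30, 11Y16, 11H06.

## §1. Introduction

Let $q$ be a power of a prime $p$, let $n\mid q-1$, and let $\theta$ be a root of an irreducible binomial $x^n-g\in\mathbb F_q[x]$. We study the multiplicative order of
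$$\theta+\beta,\qquad \beta\in\mathbb F_q^*.$$
The conjugates $a\theta+\beta$, $a^n=1$, are powers of this element, and their products over proper subsets are distinct. Hence
$$\operatorname{ord}(\theta+\beta)\ge 2^n-1.$$

The interest in such bounds comes from the problem of constructing primitive elements. In fixed characteristic one can quickly list a small set containing a primitive element [S], but no efficient way to pick it out is known. One therefore asks for a single element of provably large order. J. von zur Gathen and I. Shparlinski [GS] obtained order $\exp(c\sqrt N)$ in suitable fields $\mathbb F_{p^N}$ from Gauss periods. Q. Cheng [C2] did better with Kummer extensions, using the following estimate (see also J. F. Voloch [V], and [P] for a recent application).

**Theorem A.** *If $n$ is sufficiently large, then*
$$\operatorname{ord}(\theta+\beta)\ge 5.8^{\,n}.$$

For fixed $p$ and $n=q-1$ this gives an element of order $Q^{c/\log\log Q}$ in the field with $Q=q^n$ elements. To our knowledge, no polynomial time construction in fixed characteristic has reached a fixed power of $Q$. Cheng [C1] conjectured that $\operatorname{ord}(\theta+\beta)\ge q^{cn}$, with an absolute $c>0$, as soon as $n\ge\log q$. We prove the following bound.

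**Theorem 1.** *Let $\varepsilon>0$ and $n\ge n_0(\varepsilon)$. Then*
$$\operatorname{ord}(\theta+\beta)\ge\left(p^{-1/4}\,n^{1/24-\varepsilon}\right)^{n}.$$

Take $n=q-1$ and let $g$ generate $\mathbb F_q^*$. Then $\theta^q=g\theta$, so $x^n-g$ is irreducible. The field $\mathbb F_q$ and the element $g$ are found by exhaustive search in time $q^{O(1)}$. If $q=p^k$, then $\mathbb F_q(\theta)$ has degree $k(p^k-1)$ over $\mathbb F_p$. Choosing the least $k$ for which this degree is at least $N_0$, we arrive at the following statement.

**Corollary 1.** *Fix a prime $p$ and $\varepsilon>0$. For every sufficiently large $N_0$ one can construct, deterministically and in time $N_0^{O(1)}$, a field with $Q=p^N$ elements, $N_0\le N\le 2pN_0$, and an element of this field of order at least*
$$Q^{1/24-\varepsilon}.$$

Theorem 1 also gives the bound conjectured by Cheng when $p\le n^{1/7}$ and $n\ge q^{\delta}$, with $c$ depending on $\delta>0$. The conjecture in its full range is not proved here.

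We derive Theorem 1 from a statement on multiplicative relations. Let $F$ be the algebraic closure of $\mathbb F_p$, let $p\nmid n$, and let $A\subset F^*$ be the group of $n$th roots of unity. We regard an element $e$ of the group ring $\mathbb Z[A]$ as a vector $(e_a)_{a\in A}$ and put
$$f_e(x):=\prod_{a\in A}(1-ax)^{e_a},\qquad Z:=\Big\{e\in\mathbb Z[A]:\sum_a e_a=0\Big\}.$$
For $T\subset F\setminus A$ let
$$\Lambda(T):=\{e\in Z: f_e(t)=1\text{ for all }t\in T\}.$$

**Theorem 2.** *Let $\varepsilon>0$ and $n\ge n_0(\varepsilon)$. Let $T$ be a union of four distinct cosets of $A$ in $F^*$, none of them equal to $A$. Then*
$$[Z:\Lambda(T)]\ge\left(p^{-1}n^{1/6-\varepsilon}\right)^n.$$

The proof begins with an auxiliary function of Stepanov type. It is built by the method of hidden derivatives, which J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng [BCPZZ] introduced for list decoding of Reed–Solomon codes (see also [J]). That method produces a differential equation and then bounds the number of its solutions, and this last step needs large characteristic. Instead of differentiating the equation in $x$, we take differences in the exponent $e$. For this we need a large parallelepiped of short relations whose edges are prescribed modulo $p$. It is supplied by the reverse Minkowski theorem of O. Regev and N. Stephens-Davidowitz [RS].

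We write $|e|$ for the Euclidean norm and $\|e\|:=\sum_a|e_a|$. The constants implied by $\ll$ and $\asymp$ are absolute. The symbol $o(1)$ refers to $n\to\infty$ and is uniform in $p$.

## §2. A version of the interpolation argument of J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng

For a partition $\lambda=(\lambda_1,\dots,\lambda_s)$, possibly empty, let $|\lambda|$ be the sum of its parts. Put
$$z_a:=\frac a{1-ax}\in F(x),$$
and for $e\in\mathbb Z[A]$ define $m_\lambda(e)\in F(x)$ by the formal expansion
$$E(e):=\prod_{a\in A}\Big(1+\sum_{j\ge1}z_a^jX_j\Big)^{e_a}=\sum_\lambda m_\lambda(e)X_{\lambda_1}\cdots X_{\lambda_s}.\tag1$$
If all $e_a\ge0$, then $m_\lambda(e)$ is the monomial symmetric function of the list in which $z_a$ occurs $e_a$ times. In every case $m_\lambda(e)$ is a polynomial in the $z_a$. So it is regular outside $A$, including at infinity.

We give the variable $U_i$ weight $i$ for $i\ge1$.

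**Lemma 1.** *Let $\nu,j\in\mathbb Z$ and let $\lambda$ be a partition. There is a polynomial $P(U_1,U_2,\dots)$, all of whose monomials have weight $|\lambda|+j$, with the following property. If $t\in F$, $e\in\mathbb Z[A]$, and*
$$f_e(t+h)=\gamma h^\nu U(h),\qquad \gamma\in F^*,\quad U(h)=1+U_1h+U_2h^2+\cdots,\tag2$$
*then the coefficient of $h^j$ in the Laurent expansion of $m_\lambda(e)$ at $x=t+h$ equals $P(U_1,U_2,\dots)$.*

*Proof.* Define $g_i(e)\in F(x)$ by
$$\frac{f_e(x+y)}{f_e(x)}=\prod_{a\in A}(1-z_ay)^{e_a}=\sum_{i\ge0}g_i(e)y^i.$$
Suppose first that all $e_a\ge0$. Then the $g_i(e)$ are, up to sign, the elementary symmetric functions. Hence $m_\lambda(e)$ is an integer combination, independent of $e$, of the products $g_{i_1}(e)g_{i_2}(e)\cdots$ with $i_1+i_2+\dots=|\lambda|$. If $p^k>|\lambda|$, both sides of this identity depend only on $e$ modulo $p^k$. So the identity holds for all $e$.

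Under (2) we have, at $x=t+h$,
$$\sum_{i\ge0}g_i(e)y^i=\Big(1+\frac yh\Big)^\nu\,\frac{U(h+y)}{U(h)}.$$
If $h$ and $y$ are given weight $-1$, the right-hand side is homogeneous of weight $0$. Thus the coefficient of $h^j$ in $g_i(e)$ is a polynomial of weight $i+j$ in $U_1,U_2,\dots$, depending only on $i,j,\nu$. Multiplying these expansions gives the assertion. ∎

Let $N(w)$ be the number of partitions with $|\lambda|\le w$, so that $N(w)=0$ for $w<0$. This is also the number of monomials of weight at most $w$ in $U_1,U_2,\dots$.

**Lemma 2.** *Let $W\ge2$ be an integer and $\tau:=\sqrt{6W}/\pi$. Then*
$$N(W+j)\ll \exp(j/\tau)N(W)\qquad(j\in\mathbb Z).\tag3$$
*Moreover, there is a positive integer $\Delta\ll\tau\log W$ such that at least half of the partitions with $|\lambda|\le W$ have at most $\Delta$ parts, each at most $\Delta$.*

*Proof.* Summing the Hardy–Ramanujan formula [HR], we get
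$$N(w)\asymp (w+1)^{-1/2}\exp\big(\pi\sqrt{2w/3}\big)\qquad(w\ge0).$$
Also,
$$\pi\sqrt{2w/3}-\pi\sqrt{2W/3}=\frac{w-W}\tau-\frac{(\sqrt w-\sqrt W)^2}\tau .$$
For $w\ge W/4$ the factor $((W+1)/(w+1))^{1/2}$ is bounded. For $0\le w<W/4$ it is absorbed by $\exp(-W/(4\tau))$. This proves (3).

Exactly $N(W-kj)$ partitions with $|\lambda|\le W$ have at least $k$ parts equal to $j$. By (3), the mean number of parts is therefore
$$\ll\sum_{j=1}^W\sum_{k\ge1}\exp(-kj/\tau)\ll\tau\log W.$$
By conjugation of partitions, the largest part has the same mean. Markov's inequality finishes the proof. ∎

We shall consider functions $\Psi:\mathbb Z[A]\to F(x)$ of the form
$$\Psi(e)=\sum_{b=0}^{B-1}f_e^{\,b}\,R_b(e),\qquad R_b(e)=\sum_\lambda c_{b,\lambda}(x)\,m_\lambda(e).\tag4$$
Here $\lambda$ runs over the partitions with at most $\Delta$ parts, each at most $\Delta$, and the polynomials $c_{b,\lambda}\in F[x]$ are not all zero.

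**Lemma 3.** *Let $K\ge2$, and let $T\subset F\setminus A$ have $4n$ elements. Then there is a function* (4) *with*
$$2\le B\ll K^{1/4},\qquad \Delta\ll K^{5/4}\log K,$$
*such that $\Psi(e)=0$ for every $e\in\Lambda(T)$ with $\|e\|\le Kn$.*

*Proof.* Let $C_0\ge2$ be an absolute constant, to be fixed at the end. No constant appearing before then depends on $C_0$. Put
$$B:=\lceil C_0K^{1/4}\rceil,\qquad W:=\lceil \pi^2B^2K^2/6\rceil,$$
and take $\tau$ and $\Delta$ from Lemma 2. Then $BK\le\tau\ll BK$. Let
$$\mu:=\lceil\tau\log B\rceil,\qquad P_\nu:=\lceil\tau(\log K+|\nu|/K)\rceil\quad(\nu\in\mathbb Z).$$
In (4) we use only partitions with $|\lambda|\le W$, and we seek $c_{b,\lambda}$ of degree at most $D$. By Lemma 2 there are at least $DBN(W)/2$ unknown coefficients. We impose two families of homogeneous linear conditions on them.

1\. Let $t\in T$. For $e\in\Lambda(T)$ the expansion (2) has $\gamma=1$ and $\nu=0$. The coefficient of $h^i$ in $U(h)^b$ has weight $i$. By Lemma 1, the coefficient of $h^j$ in $\Psi(e)$ is therefore given by a polynomial in $U_1,U_2,\dots$ of weight at most $W+j$. The coefficients of this polynomial are linear forms in the unknowns and do not depend on $e$. We require the polynomial to be zero for $0\le j<\mu$. Then
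$$\operatorname{ord}_t\Psi(e)\ge\mu\qquad(t\in T,\ e\in\Lambda(T)).\tag5$$
By (3), the number of these conditions is at most
$$4n\sum_{0\le j<\mu}N(W+j)\ll n\tau BN(W).$$

2\. Let $a\in A$, $0\le b<B$, and $\nu\in\mathbb Z$. If $e_a=\nu$, then (2) holds at $t=a^{-1}$ with this $\nu$. By Lemma 1, the coefficient of $h^{-j}$ in $R_b(e)$ is given by a polynomial of weight at most $W-j$, the same for all such $e$. We require this polynomial to be zero for all $j>P_\nu$. Then
$$\operatorname{ord}_{a^{-1}}R_b(e)\ge-P_{e_a}\qquad(a\in A,\ e\in\mathbb Z[A]).\tag6$$
By (3), the number of these conditions is at most
$$nB\sum_{\nu\in\mathbb Z}\sum_{j>P_\nu}N(W-j)\ll n\tau BN(W)\cdot\frac1K\sum_{\nu\in\mathbb Z}\exp(-|\nu|/K)\ll n\tau BN(W).$$

Consequently, the system has a nonzero solution for $D=\lceil C_1\tau n\rceil$, where $C_1$ is a large absolute constant.

Now let $e\in\Lambda(T)$ and $\|e\|\le Kn$, and suppose that the rational function $\Psi(e)$ is not zero. Since $e\in Z$, the function $f_e$ is regular at infinity. So $\Psi(e)$ has a pole of order at most $D$ there. Its other poles lie in $A$. By (6), the total number of its poles, with multiplicity, is at most
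$$D+\sum_{a\in A}\big(P_{e_a}+B|e_a|\big)\le D+\tau n\log K+n+\tau n+BKn\le\tau n(\log K+C_1+4).$$
By (5), the number of its zeros is at least
$$4n\mu\ge\tau n(\log K+4\log C_0).$$
Choosing $C_0$ with $4\log C_0>C_1+4$, we get a contradiction. ∎

## §3. Preparatory lemmas

We first show that a function (4) cannot vanish at all vertices of a suitable parallelepiped. Put
$$y_j(e):=\sum_{a\in A}e_az_a^j,\qquad y(e):=(y_1(e),\dots,y_\Delta(e))\in F(x)^\Delta.$$
The vector $y(e)$ depends only on $e$ modulo $p$.

**Lemma 4.** *Let $\Psi$ be a function* (4) *with $B\ge2$. Let $L$ be a subgroup of $\mathbb Z[A]$ such that the vectors $y(v)$, $v\in L$, span $F(x)^\Delta$ over $F(x)$. Then there are $w_1,\dots,w_r\in L$, with $1\le r\le B(\Delta+1)$, such that for any choice of $v_i\in w_i+pL$ we have*
$$\Psi\Big(\sum_{i\in I}v_i\Big)\ne0\quad\text{for some }I\subset\{1,\dots,r\}.$$

*Proof.* Write $\partial_vR(e):=R(e+v)-R(e)$. From (1),
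$$\partial_{v_1}\cdots\partial_{v_s}E(e)=E(e)\prod_{i=1}^s\big(E(v_i)-1\big)=\prod_{i=1}^s\Big(\sum_{j\ge1}y_j(v_i)X_j\Big)+\cdots,\tag7$$
where the omitted terms have degree greater than $s$ in the $X_j$. In particular, any $\Delta+1$ differences annihilate every $R_b$.

Fix $b_0$ such that some $c_{b_0,\lambda}$ is nonzero, and let $s\le\Delta$ be the largest number of parts of such a $\lambda$. By (7),
$$\partial_{v_1}\cdots\partial_{v_s}R_{b_0}(e)=\sum_{1\le j_1,\dots,j_s\le\Delta}c_{b_0,\langle j_1,\dots,j_s\rangle}\,y_{j_1}(v_1)\cdots y_{j_s}(v_s),\tag8$$
where $\langle j_1,\dots,j_s\rangle$ is the partition with these parts. The right-hand side does not depend on $e$, and it is a nonzero multilinear form in $y(v_1),\dots,y(v_s)$. By the spanning hypothesis it takes a value $\kappa\ne0$ at some $w_1,\dots,w_s\in L$. (If $s=0$, then $\kappa=c_{b_0,\emptyset}$.)

Put $r:=s+(B-1)(\Delta+1)$, and take any $w_{s+1},\dots,w_r\in L$ with $y(w_i)\ne0$. Let $b_1=\dots=b_s=b_0$, and let the list $b_{s+1},\dots,b_r$ contain each $b\in\{0,\dots,B-1\}\setminus\{b_0\}$ exactly $\Delta+1$ times. Given $v_i\in w_i+pL$, consider the commuting operators
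$$D_i\Phi(e):=f_{v_i}^{-b_i}\,\Phi(e+v_i)-\Phi(e).$$
They satisfy
$$D_i\big(f_e^{\,b_i}R(e)\big)=f_e^{\,b_i}\,\partial_{v_i}R(e),\qquad D_i\big(f_e^{\,b_0}\big)=\big(f_{v_i}^{\,b_0-b_i}-1\big)f_e^{\,b_0}.$$
Hence $D_1\cdots D_r$ annihilates the terms of (4) with $b\ne b_0$. Since $y(v_i)=y(w_i)$, formula (8) gives
$$(D_1\cdots D_r\Psi)(0)=\kappa\prod_{i=s+1}^r\big(f_{v_i}^{\,b_0-b_i}-1\big).$$
For $i>s$ we have $v_i\neq0$, so $f_{v_i}$ is not constant. Thus the right-hand side is nonzero. The left-hand side is a linear combination of the values $\Psi(\sum_{i\in I}v_i)$, so one of these values is nonzero. ∎

The spanning hypothesis holds for ideals that contain a sparse vector.

**Lemma 5.** *Let $L$ be an ideal of $\mathbb Z[A]$ containing a vector $u\not\equiv0\pmod p$ with at most $S$ nonzero coordinates. If $S\Delta<n$, then the vectors $y(v)$, $v\in L$, span $F(x)^\Delta$.*

*Proof.* Let $c_1,\dots,c_\Delta\in F(x)$ be not all zero. Consider
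$$\phi(Y):=\sum_{j=1}^\Delta c_j\sum_{a\in A}u_a\Big(\frac{aY}{1-axY}\Big)^j$$
as a rational function of $Y$ over $F(x)$. It has a pole at $Y=1/(ax)$ whenever $p\nmid u_a$, so it is not zero. It is regular at infinity and has at most $S\Delta<n$ poles, counted with multiplicity. Hence $\phi(\omega)\ne0$ for some $\omega\in A$. But $\phi(\omega)=\sum_jc_jy_j(\omega u)$, where $\omega u\in L$ is the product in the group ring. So no nonzero linear form vanishes on $y(L)$. ∎

For a lattice $L$ of rank $l\ge1$ in a Euclidean space, let $\det L$ be its covolume in its real span, and let
$$\delta(L):=(\det L)^{1/l}.$$
We use the reverse Minkowski theorem [RS, Theorem 1.2].

**Theorem B.** *Let $L$ be a lattice of rank $l$ such that $\det L'\ge1$ for all sublattices $L'\subset L$. Then, with $t=10(\log l+2)$,*
$$\sum_{y\in L}\exp(-\pi t^2|y|^2)\le\frac32.$$

The next lemma combines it with standard arguments on semistable lattices [G] and on Gaussian measures on cosets [B], [MR].

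**Lemma 6.** *Let $n\ge2$, and let $L$ be a nonzero ideal of $\mathbb Z[A]$ such that $L\otimes\mathbb Q$ is an irreducible representation of $A$ over $\mathbb Q$. Let $w_1,\dots,w_r$ lie in the real span of $L$, where $1\le r\le n$. Then there are $v_i\in w_i+L$ such that for all $I\subset\{1,\dots,r\}$*
$$\Big\|\sum_{i\in I}v_i\Big\|\ll\delta(L)\,n\sqrt r\,\log n.$$

*Proof.* Let $V$ be the real span of $L$, let $l:=\dim V$, and let $L^*\subset V$ be the dual lattice. The group $A$ acts on $L^*$ by isometries, and $L^*\otimes\mathbb Q$ is irreducible.

Consider the nonzero sublattices $L'\subset L^*$ for which $\delta(L')$ is least. The inequality
$$\det(L'+L'')\det(L'\cap L'')\le\det L'\det L'',$$
where $\det\{0\}=1$, shows that a sum of two minimizers is a minimizer. So the sum of all minimizers is an $A$-invariant minimizer, and by irreducibility it has rank $l$. The minimum is therefore at least $\delta(L^*)=1/\delta(L)$.

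Hence Theorem B applies to $\delta(L)L^*$. With $\sigma:=10(\log l+2)\delta(L)$ it gives
$$\sum_{y\in L^*\setminus\{0\}}\exp(-\pi\sigma^2|y|^2)\le\frac12.$$
Put $\Theta(w):=\sum_{v\in w+L}\exp(-\pi|v|^2/\sigma^2)$. By Poisson summation,
$$\frac{\sigma^l}{2\det L}\le\Theta(w)\le\frac{3\sigma^l}{2\det L}\qquad(w\in V).\tag9$$

Choose $v_i\in w_i+L$ independently, with probabilities proportional to $\exp(-\pi|v_i|^2/\sigma^2)$. Completing the square and using (9), we find that for $y\in V$
$$\mathbb E\exp(2\pi\langle v_i,y\rangle)=\exp(\pi\sigma^2|y|^2)\frac{\Theta(w_i-\sigma^2y)}{\Theta(w_i)}\le3\exp(\pi\sigma^2|y|^2).$$
So $v_I:=\sum_{i\in I}v_i$ satisfies
$$\mathbb E\exp(2\pi\langle v_I,y\rangle)\le3^r\exp(\pi r\sigma^2|y|^2).$$
We multiply by $\exp(-2\pi r\sigma^2|y|^2)$, integrate over $y\in V$, and sum over $I$. This yields
$$\mathbb E\sum_I\exp\Big(\frac{\pi|v_I|^2}{2r\sigma^2}\Big)\le6^r\,2^{l/2}.$$
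Thus for some choice of the $v_i$ we have $|v_I|^2\ll r\sigma^2(r+l)\ll r\sigma^2n$ for all $I$. It remains to use $\|v_I\|\le\sqrt n\,|v_I|$. ∎

Finally, we find an ideal to which both Lemma 5 and Lemma 6 apply.

**Lemma 7.** *Let $n$ be large, and let $\Lambda\subset Z$ be an ideal of $\mathbb Z[A]$ with $J:=[Z:\Lambda]\le n^n$. Then there are an ideal $L\subset\Lambda$ and a nonzero vector $u$ such that*

(i) *$L\otimes\mathbb Q$ is an irreducible representation of $A$ over $\mathbb Q$;*

(ii) *$u$ has $n^{o(1)}$ nonzero coordinates, all equal to $\pm1$, and $Ju\in L$;*

(iii) *$\delta(L)\le J^{1/n}n^{o(1)}$.*

*Proof.* Identify $\mathbb Z[A]$ with $\mathbb Z[X]/(X^n-1)$. Let $\sigma_0(n)=n^{o(1)}$ be the number of divisors of $n$. Let $d_1,\dots,d_k$ be the divisors $d$ of $n$ with
$$\varphi(d)\ge\frac n{\sigma_0(n)\log n}.$$
All of them exceed $1$. Since $\sum_{d\mid n}\varphi(d)=n$, we have
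$$\sum_{i=1}^k\varphi(d_i)\ge n-\frac n{\log n}.\tag{10}$$

For each of these divisors put
$$u_d:=(1+X^d+\dots+X^{n-d})\prod_{\ell\mid d}(1-X^{d/\ell}),\qquad L_d:=u_d\,\mathbb Z[A],$$
where $\ell$ runs over primes. The subset sums of the numbers $d/\ell$ are distinct modulo $d$. So the nonzero coordinates of $u_d$ equal $\pm1$, and their number is at most
$$\frac nd\,\sigma_0(n)\le S:=\sigma_0(n)^2\log n=n^{o(1)}.$$

A complex $n$th root of unity $\zeta$ satisfies $u_d(\zeta)\ne0$ exactly when it has order $d$. It follows that $L_d\subset Z$, that $L_d\otimes\mathbb Q$ is irreducible of dimension $\varphi(d)$, and that the sum of the $L_d$ is direct. It also follows that multiplication by $u_d$ is injective on $L_d$ and zero on $L_{d'}$ for $d'\ne d$. Hadamard's inequality, applied to $\varphi(d)$ independent shifts of $u_d$, gives $\delta(L_d)\le S^{1/2}$.

Let $Z_i:=L_{d_1}\oplus\dots\oplus L_{d_i}$, and let $\Lambda_i$ be the projection of $Z_i\cap\Lambda$ to $L_{d_i}$. Then
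$$\prod_{i=1}^k[L_{d_i}:\Lambda_i]=[Z_k:Z_k\cap\Lambda]\le J.$$
By (10) and the bound $J\le n^n$, there is an index $i$ such that, with $d=d_i$,
$$[L_d:\Lambda_i]^{1/\varphi(d)}\le J^{1/(n-n/\log n)}\ll J^{1/n}.$$

Take $u:=u_d$ and $L:=L_d\cap\Lambda$. Then (i) and (ii) hold. Since $\Lambda$ is an ideal,
$$u\Lambda_i=u(Z_i\cap\Lambda)\subset L,$$
and $u\Lambda_i$ has full rank in $L$. Multiplication by $u$ has operator norm at most $S$. Therefore
$$\delta(L)\le\delta(u\Lambda_i)\le S\,\delta(\Lambda_i)\ll S^{3/2}J^{1/n},$$
which is (iii). ∎

## §4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Write $\Lambda:=\Lambda(T)$ and $J:=[Z:\Lambda]$. For $\omega\in A$ we have $f_{\omega e}(x)=f_e(\omega x)$ and $\omega T=T$. Hence $\Lambda$ is an ideal of $\mathbb Z[A]$. The finitely generated group $Z/\Lambda$ embeds in $(F^*)^T$, so $J$ is finite and prime to $p$. Suppose that
$$pJ^{1/n}<n^{1/6-\varepsilon}.\tag{11}$$
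Take $L$ and $u$ from Lemma 7, and take $\Psi$ from Lemma 3 with
$$K:=\frac{n^{2/3}}{\log n}.$$
Then
$$\Delta\ll n^{5/6},\qquad B(\Delta+1)\ll K^{3/2}\log K\ll\frac n{\sqrt{\log n}}.\tag{12}$$

The vector $Ju\in L$ is nonzero modulo $p$ and has $n^{o(1)}$ nonzero coordinates. By (12) and Lemma 5, the vectors $y(v)$, $v\in L$, span $F(x)^\Delta$ when $n$ is large. Let $w_1,\dots,w_r\in L$ be the vectors given by Lemma 4. By (12), $r\le n$.

Now apply Lemma 6 to the ideal $pL$. By Lemma 7(iii) and (11), we obtain $v_i\in w_i+pL$ such that for every $I$
$$\Big\|\sum_{i\in I}v_i\Big\|\ll p\,\delta(L)\,n^{3/2}\log n\le n^{5/3-\varepsilon+o(1)}.$$
For $n\ge n_0(\varepsilon)$ these norms are at most $Kn$. All the sums lie in $L\subset\Lambda(T)$, so $\Psi$ vanishes at each of them by Lemma 3. This contradicts Lemma 4. Thus (11) is false, and Theorem 2 follows. ∎

*Proof of Theorem 1.* We may assume that $n>p^3$, since otherwise the asserted bound is less than $1$. Put $\eta:=-\theta/\beta$, so that $\theta+\beta=\beta(1-\eta)$. The element $\eta$ has degree $n$ over $\mathbb F_q$, and $g_1:=\eta^n$ lies in $\mathbb F_q^*$. The conjugates of $\eta$ over $\mathbb F_q$ therefore form the coset $\eta A$. Likewise, the conjugates of $\eta^{p^i}$ form the coset $\eta^{p^i}A$, which differs from $A$ because $A\subset\mathbb F_q$. Let
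$$T:=\bigcup_{i=0}^3\eta^{p^i}A.$$

We check that the four cosets are distinct. The element $\zeta:=\eta^{q-1}=g_1^{(q-1)/n}$ lies in $A$, and $\eta^{q^j}=\zeta^j\eta$ for all $j\ge0$. So $\zeta$ has order $n$, and the order of $g_1$ is at least $n$. If two of the cosets coincided, we would have $g_1^{p^j}=g_1$ for some $j\in\{1,2,3\}$. This is impossible, since $n>p^3$.

Let $G$ be the group generated by $\theta+\beta$. It contains the conjugates $\beta(1-a\eta)$, $a\in A$, and their $p^i$th powers. Since $a\mapsto a^p$ permutes $A$, it contains
$$\beta^{p^i}\big(1-a\eta^{p^i}\big)\qquad(a\in A,\ 0\le i\le3).$$
For $e\in Z$ the powers of $\beta$ cancel, so $f_e(\eta^{p^i})\in G$. We obtain a homomorphism
$$Z\to G^4,\qquad e\mapsto\big(f_e(\eta^{p^i})\big)_{0\le i\le3}.$$
As $f_e\in\mathbb F_q(x)$, the equality $f_e(\eta^{p^i})=1$ implies that $f_e=1$ on all of $\eta^{p^i}A$. So the kernel of this homomorphism is $\Lambda(T)$. By Theorem 2, with $4\varepsilon$ in place of $\varepsilon$,
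$$|G|^4\ge[Z:\Lambda(T)]\ge\left(p^{-1}n^{1/6-4\varepsilon}\right)^n.$$
Taking fourth roots completes the proof. ∎
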